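\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Cy}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}

\title{Stable Determination of a Moving Inclusion\\ without Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a moving inclusion in a heat conductor from the
Dirichlet--to--Neumann map on an arbitrarily small portion of the boundary.
We prove that every closed inclusion whose time slices have connected
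complement is determined among all measurable subsets of space--time. No
regularity of the interface or of its motion is assumed. We also prove a
stability estimate for arbitrary pairs of measurable inclusions. Its rate is
logarithmic as soon as one of the two satisfies an accessibility condition,
which allows fractal interfaces and H\"older motions. Both results come from a
H\"older estimate for locally ordered conductivities, one of which is merely
bounded and measurable.

\noindent\textbf{Mathematics Subject Classification} Primary 35R30. Secondary
35K10, 35B60.

\noindent\textbf{Keywords} inverse problems, moving inclusions, measurable
coefficients, monotonicity, stability.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a heat conductor and let
$Q\subset\Omega\times(0,T)$ be the region occupied by a second material, of
conductivity $k>0$, $k\ne1$. We write $D(t)$ for the slice of $Q$ at time $t$.
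The temperature solves
\begin{equation}\label{model}
\partial_tu-\dv\big((1+(k-1)\chi_Q)\nabla u\big)=0\ \text{ in }\Omega\times(0,T),
\qquad u(\cdot,0)=0 .
\end{equation}
One wants to find $Q$ from temperatures and heat fluxes measured on the
boundary, under the usual hypothesis that the complement of $\overline{D(t)}$
is connected. The question makes sense without any regularity of $Q$, but to
our knowledge all the available answers require some.

Elayyan and Isakov \cite{EI} proved uniqueness for inclusions with Lipschitz
slices. Di Cristo and Vessella \cite{DV} proved logarithmic stability when both
inclusions are bounded by graphs having two bounded space derivatives, a
bounded time derivative and bounded mixed derivatives. See \cite{DV2} for
variable coefficients and \cite{AD} for the elliptic case. These proofs move
the pole of a singular solution towards the interface, and use the regularity
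of the interface to control the blow-up. A second approach uses solutions
containing the factors $\e^{\pm\tau^2t}$, with $\tau$ large. It was developed
for inclusions at rest by Ikehata and Kawashita \cite{IK}, and for strictly
convex moving ones by Gaitan, Isozaki, Poisson, Siltanen and Tamminen
\cite{GIPST}. The closest work to ours is Poisson's reconstruction method
\cite{Po}, for $n=3$, a constant background and data on the whole boundary. It
needs no smoothness in space. It does use Lipschitz dependence on time, and it
gives no stability estimate.

Here we remove the regularity assumptions, in space and in time. The
measurements are taken on a small portion of the boundary, near which there is
no inclusion. For \eqref{model} the results are the following.
\begin{enumerate}
\item If $Q$ is closed and every $\Omega\setminus D(t)$ is connected, then $Q$
is determined, up to a null set, among \emph{all measurable sets}. The same
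holds for nested inclusions. For an arbitrary measurable $Q$ the outer shape is
determined (Theorem \ref{uniq}).
\item If the data of two measurable sets $Q,Q'$ differ by $\varepsilon$, then
$|Q'\setminus Q|$, and locally $|Q'\triangle Q|$, are bounded in terms of
$\varepsilon$ and of an explicit geometric quantity depending on $Q$ alone
(Theorem \ref{stab}). The bound is $C|\log\varepsilon|^{-\eta}$ if, for
instance, $Q$ is a snowflake moving along a H\"older path, whatever $Q'$ is.
\item In a class containing that of \cite{DV}, the Hausdorff distance of the
slices obeys a logarithmic estimate uniformly in $t$ (Corollary \ref{haus}).
The constant in \cite{DV} blows up as $t\to0$.
\end{enumerate}
We allow both materials to be anisotropic and to vary with $(x,t)$.

The main tool is a propagation of smallness for the coefficient itself. Let
$A_1,A_2$ be bounded measurable conductivities. Suppose that, along a tube
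issuing from the measurement region, they are ordered and $A_2$ is Lipschitz.
Then $A_1-A_2$ is bounded in $L^1$ inside the tube by a power of $\varepsilon$
(Theorem \ref{ordered}). In the elliptic case order is exploited through the
monotonicity inequalities of \cite{KSS,Ik}; see \cite{HU} for outer shapes and
\cite{Ga} for layers. Those inequalities rest on self-adjointness. The
parabolic identity pairs a forward solution with a different, backward one, and
has no sign. We construct two positive solutions whose logarithmic gradients
nearly agree, and use their ratio as a weight in the energy identity. The
resulting errors carry the factor $|A_1-A_2|$, so they can be absorbed however
thin or irregular the inclusion is. To cross an interface we change both
conductivities on the region already determined, which makes the interface
disappear.

We do not settle uniqueness for two completely arbitrary measurable sets. For
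the stationary equation in dimension three, general bounded measurable scalar
conductivities are not determined by boundary data \cite{OAI}. We also make no
attempt to optimize $\eta$. On the optimality of logarithmic rates see the
introduction of \cite{DV}.

Section 2 contains the definitions and the statements. In Section 3 the
theorems are deduced from three auxiliary propositions. These are proved in
Section 4, whose central part is the monotonicity inequality of Subsection 4.2.

\section{The Main Results}

\subsection{Notations and Definitions}

Points of $\R^{n+1}$ are written $X=(x,t)$, and $\nabla$, $\dv$ act on $x$. We set
$$\Cy_{r,\sigma}(x,t)=B_r(x)\times(t-\sigma,t+\sigma).$$
For $Z\subset\R^{n+1}$, $Z(t)$ is its slice at time $t$, $|Z|$ its measure and
$[Z]_\rho$ its open Euclidean $\rho$-neighbourhood. For a matrix, $|\cdot|$ is
the operator norm.

Fix $\lambda,\mu\in(0,1)$ and $L>0$. Let $\M$ be the class of measurable
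symmetric matrix functions on $\R^{n+1}$ with $\lambda I\le A\le\lambda^{-1}I$.
Let $\M_L$ consist of those which are $L$-Lipschitz in $(x,t)$. We put
$$P_A=\partial_t-\dv(A\nabla\,\cdot\,),\qquad P_A^*=-\partial_t-\dv(A\nabla\,\cdot\,).$$

\begin{defin}
A symmetric matrix function $K$ is \emph{definite} in $Z$ if either
$K\ge\mu|K|I$ a.e.\ in $Z$, or $-K\ge\mu|K|I$ a.e.\ in $Z$.
\end{defin}
For scalar $K$ this means only that $K$ does not change sign in $Z$.

\medskip\noindent\textbf{The local Dirichlet--to--Neumann map}

\noindent Let $\Omega$ be a bounded Lipschitz domain and
$\Omega_T=\Omega\times(0,T)$. Fix an open coordinate cylinder $U$ about a
boundary point, as small as we please, such that $\Omega\cap U$ is the
connected region above a Lipschitz graph. For
$g,\phi\in C_c^\infty(U\times(0,T))$ let $u_g$ be the weak solution of $P_Au=0$
in $\Omega_T$ with $u=g$ on $\partial\Omega\times(0,T)$ and $u(\cdot,0)=0$. Set
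$$\langle\Lambda_Ag,\phi\rangle=\int_{\Omega_T}(A\nabla u_g\cdot\nabla\phi-u_g\partial_t\phi),
\qquad
\|\Lambda\|_*=\sup_{\|g\|_{C^2},\|\phi\|_{C^2}\le1}|\langle\Lambda g,\phi\rangle| .$$
Only temperatures and fluxes on $(\partial\Omega\cap U)\times(0,T)$ are
involved. This norm is weaker than the one used in \cite{DV}.

\medskip\noindent\textbf{Accessibility}

\noindent Fix a ball $B_{r_0}(x_0)$ with $\overline{B_{4r_0}(x_0)}\subset\Omega\cap U$.

\begin{defin}\label{chain}
A \emph{chain} of length $N\ge1$ is a sequence of balls $B_{r_i}(x_i)$,
$0\le i\le N$, starting with the fixed ball, such that $|x_{i+1}-x_i|\le r_i$
and $r_i/2\le r_{i+1}\le2r_i$. For an open set $W\subset\R^{n+1}$, let $W^{(N)}$
be the set of points $(x,t)$ for which there is a chain of length $N$ with
$$x\in B_{r_N}(x_N),\qquad \overline{\Cy_{4r_i,2^{-N}}(x_i,t)}\subset W\quad(0\le i\le N).$$
\end{defin}
The sets $W^{(N)}$ are open and increase with $N$. We call their union
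$W^{(\infty)}$. If $W\supset(\Omega\cap U)\times(0,T)$, then for $0<t<T$ the
slice $W^{(\infty)}(t)$ is the connected component of $W(t)$ containing $x_0$.

An \emph{inclusion} is any measurable set $Q\subset(\Omega\setminus U)\times(0,T)$.
Let $W_Q$ be the largest open subset of $\Omega_T$ meeting $Q$ in a null set.
The \emph{outer shape} of $Q$ is $\Omega_T\setminus W_Q^{(\infty)}$. The part of
the complement of $Q$ not reached in $N$ steps has measure
$$\delta_Q(N)=\big|\Omega_T\setminus\big(Q\cup W_Q^{(N)}\big)\big| .$$

\begin{defin}\label{layered}
An inclusion $Q$ is \emph{layered} if there are open sets
$$(\Omega\cap U)\times(0,T)=V_0\subset V_1\subset V_2\subset\dots\subset\Omega_T$$
with connected slices, such that $|\Omega_T\setminus\bigcup_jV_j|=0$ and
$\chi_Q$ is a.e.\ constant on each $V_j\setminus V_{j-1}$.
\end{defin}
If $Q$ is relatively closed and every $\Omega\setminus Q(t)$ is connected, then
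$Q$ is layered: take $V_1=\Omega_T\setminus Q$ and $V_j=\Omega_T$ for $j\ge2$.
Here $\partial Q$ may have positive measure, and the slices may jump, split or
disappear.

\subsection{Assumptions and Statement of the Main Results}

Let $A_0\in\M_L$ be the background conductivity. In this subsection we assume
\begin{equation}\label{data}
A_1,A_2\in\M,\quad A_1=A_2=A_0\ \text{ in }(\Omega\cap U)\times(0,T),\quad
\|\Lambda_{A_1}-\Lambda_{A_2}\|_*\le\varepsilon\le\e^{-1}.
\end{equation}
Unless otherwise stated, $C,c>0$ and $\theta\in(0,1)$ denote constants which
may change from line to line and depend only on $\Omega,U,B_{r_0}(x_0),T,\lambda,L,\mu$.

\begin{teo}[Ordered conductivities]\label{ordered}
Let $W\subset\Omega_T$ be open. Assume that $A_2=A_0$ a.e.\ in $W$ and that
$A_1-A_2$ is definite in $W$. Then
$$\int_{W^{(N)}}|A_1-A_2|\le\e^{C16^N}\varepsilon^{\theta^N}\qquad\text{for every }N\ge1 .$$
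\end{teo}

For two inclusions $Q_1,Q_2$ we consider two models. The second is a special
case of the first, and it contains \eqref{model}.
\begin{itemize}
\item[(I)] \emph{Unknown materials.} For $j=1,2$, $A_j=A_0$ outside $Q_j$, and
$\pm(A_j-A_0)\ge\mu\lambda^{-1}I$ in $Q_j$, with a sign which may depend on $j$.
\item[(II)] \emph{Two given materials.} $A_j=A_0+(A_\flat-A_0)\chi_{Q_j}$, where
$A_\flat\in\M_L$ and, for one choice of sign,
$\pm(A_\flat-A_0)\ge\mu\lambda^{-1}I$ everywhere.
\end{itemize}

\begin{teo}[Uniqueness]\label{uniq}
Let $\Lambda_{A_1}=\Lambda_{A_2}$.

\noindent{\rm(a)} Under {\rm(I)}, $Q_1$ and $Q_2$ have the same outer shape.

\noindent{\rm(b)} Under {\rm(II)}, if $Q_2$ is layered then
$|Q_1\triangle Q_2|=0$. In particular this holds if $Q_2$ is relatively closed
and $\Omega\setminus Q_2(t)$ is connected for every $t$.
\end{teo}

\begin{teo}[Stability]\label{stab}
There is a constant $c>0$ such that, setting for $\varepsilon>0$
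$$N_\varepsilon=1+\lfloor c\log|\log\varepsilon|\rfloor,\qquad
\omega(\varepsilon)=\delta_{Q_2}(N_\varepsilon)+|\log\varepsilon|^{-1},$$
the following estimates hold for any two inclusions.

\noindent{\rm(a)} Under {\rm(I)}, $|Q_1\setminus Q_2|\le C\omega(\varepsilon)$.

\noindent{\rm(b)} Under {\rm(II)}, for every compact $\mathcal O\subset\Omega_T$
we have $|(Q_1\triangle Q_2)\cap\mathcal O|\le C\omega(\varepsilon)^{\theta}$,
where $C$ and $\theta$ depend also on $\mathcal O$.

If $Q=Q_2$ satisfies, for some $M,\alpha>0$,
\begin{equation}\label{acc}
\delta_Q(N)\le M2^{-\alpha N}\qquad(N\ge1),
\end{equation}
then $\omega(\varepsilon)\le(M+1)|\log\varepsilon|^{-\eta}$ with
$\eta=\min\{1,c\alpha\log2\}$.
\end{teo}

\begin{oss}\label{john}
Here is a sufficient condition for \eqref{acc}. Let $Q$ be relatively closed,
$W=\Omega_T\setminus Q$ and $d_t(x)=\mathrm{dist}(x,\R^n\setminus W(t))$.
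Suppose that $|d_t-d_{t'}|\le E|t-t'|^{1/E}$ for some $E\ge1$. Suppose also that
the slices $W(t)$ are John domains: each $x\in W(t)$ is joined to $x_0$ by a unit
speed curve $\gamma$ with $\gamma(0)=x$ and $d_t(\gamma(s))\ge s/E$.

Indeed, let $d_t(x)\ge\rho$, with $\rho\le1$. Then $d_t(\gamma(s))\ge c(s+\rho)$,
so $x$ is reached by a chain of length at most $C\log(2/\rho)$ with
$c\rho\le r_i\le d_t(x_i)/5$. Take $\rho=2^{-aN}$ with $a>0$ small. For large $N$
we get $(x,t)\in W^{(N)}\subset W_Q^{(N)}$, provided $2^{-N}<t<T-2^{-N}$.
Finally, in a John domain the layer $\{0<d_t<\rho\}$ has measure at most
$C\rho^\theta$ \cite{MV}. All these constants depend also on $E$.
\end{oss}

\begin{cor}\label{haus}
Assume {\rm(I)} and $\varepsilon>0$. Suppose that both inclusions are nonempty,
satisfy \eqref{acc}, and satisfy $|Q_j\cap[\{X\}]_r|\ge r^E/E$ for $X\in Q_j$ and
$0<r\le1$. Then
$$d_{\mathcal H}(\overline{Q_1},\overline{Q_2})\le C|\log\varepsilon|^{-\eta},$$
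where $d_{\mathcal H}$ is the Hausdorff distance. If moreover the slices are
nonempty and $d_{\mathcal H}(\overline{Q_j(t)},\overline{Q_j(t')})\le E|t-t'|^{1/E}$, then
$$\sup_{0<t<T}d_{\mathcal H}\big(\overline{Q_1(t)},\overline{Q_2(t)}\big)\le C|\log\varepsilon|^{-\eta}.$$
Here $C$ and $\eta>0$ depend also on $M,\alpha,E$.
\end{cor}

By Remark \ref{john}, the corollary applies to the inclusions of \cite{DV}.

\begin{oss}
Definiteness cannot simply be omitted from Theorem \ref{ordered}. The
push-forward of $A_0$ by a volume preserving diffeomorphism of $\Omega$, equal
to the identity outside a small interior ball, has the same boundary data as $A_0$.
\end{oss}

\section{Proofs of the Main Results}

As in \cite{AV}, we first enlarge the domain. Lowering the graph in $U$ by a
small bump, we obtain a Lipschitz domain $\D\supset\Omega$ such that
$\overline{\D\setminus\Omega}\subset U$ and $\D\cap U$ is connected. We fix a
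ball $B'$ whose concentric quadruple is compactly contained in
$\D\setminus\overline\Omega$. We put $\D_T=\D\times(0,T)$. In \eqref{data} we may
assume $A_1=A_2=A_0$ outside $\Omega_T$.

For $A\in\M$ let $G_AF$ be the solution of $P_Au=F$ in $\D_T$ with zero initial
and lateral values. The adjoint $G_A^*$ solves the corresponding problem for
$P_A^*$ with zero final value. Unlabelled norms and brackets refer to
$L^2(\D_T)$. For any pair $A_1,A_2\in\M$ we write $P_j=P_{A_j}$, $G_j=G_{A_j}$ and
$$K=A_1-A_2,\qquad R=G_2-G_1 .$$
Since $R=G_2(P_1-P_2)G_1=G_1(P_1-P_2)G_2$, we have
\begin{equation}\label{ident}
\langle RF,H\rangle=\int K\nabla G_1F\cdot\nabla G_2^*H=\int K\nabla G_2F\cdot\nabla G_1^*H .
\end{equation}
The quantity whose smallness we propagate is
$$m(Z)=\|\chi_ZR\chi_Z\|_{L^2\to L^2}+\int_Z|K|,\qquad Z\subset\D_T\text{ open}.$$
It increases with $Z$ and is bounded by a constant. If it vanishes on an
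increasing sequence of sets, it vanishes on their union.

We shall use the Meyers estimate: for some $p>2$,
$\|\nabla G_AF\|_{L^p(\D_T)}\le C\|F\|$ for all $A\in\M$. The interior
estimate goes back to \cite{GS}. The boundary case reduces to it by odd
reflection, after flattening the graph by a map of Jacobian one. With
\eqref{ident} and H\"older's inequality it gives
\begin{equation}\label{meyers}
\|G_A-G_{A'}\|_{L^2\to L^2}\le C\|A-A'\|_{L^1(\D_T)}^{\frac12-\frac1p},\qquad A,A'\in\M .
\end{equation}

\begin{prop}\label{start}
If \eqref{data} holds, then $m(B'\times(0,T))\le C\varepsilon^\theta$.
\end{prop}
\noindent\textit{Proof.} See Subsection 4.1.\medskip

The next two propositions concern arbitrary pairs $A_1,A_2\in\M$.

\begin{prop}[Change of the known medium]\label{replace}
Let $V\subset\D_T$ be open. Let $\tilde A_1,\tilde A_2\in\M$ satisfy
$\tilde A_j=A_j$ outside $V$ and $\tilde A_1=\tilde A_2$ a.e.\ in $V$. Let
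$\tilde m$ be associated with this new pair.

\noindent{\rm(i)} If $m(V)=0$, then $\tilde m(V)=0$.

\noindent{\rm(ii)} If $0<\rho\le1$, $[V]_\rho\subset\D_T$ and $A_2=A_0$ a.e.\ in
$[V]_\rho$, then $\tilde m(V)\le C\rho^{-4}m([V]_\rho)^\theta$.
\end{prop}
\noindent\textit{Proof.} See Subsection 4.1.

\begin{prop}[Propagation of smallness]\label{propag}
Let $W\subset\D_T$ be open. Assume that $K$ is definite in $W$ and that $A_2$
coincides a.e.\ in $W$ with an element of $\M_L$. Let $B\subset\D$ be a ball and
define $W^{(N)}$ by means of chains starting with $B$. Then
$$m\big([W^{(N)}]_{c2^{-N}}\big)\le\e^{C16^N}m\big(W\cap(B\times\R)\big)^{\theta^N}\qquad(N\ge1),$$
where the constants depend also on the radius of $B$.
\end{prop}
\noindent\textit{Proof.} See Subsection 4.3.

\begin{proof}[Proof of Theorem \ref{ordered}]
Proposition \ref{propag} applies to $W\cup((\D\cap U)\times(0,T))$, with $B=B'$.
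Since $\D\cap U$ is connected, a fixed chain leads from $B'$ to $B_{r_0}(x_0)$,
with quadrupled balls compactly contained in $\D\cap U$. Placing it before the
chains which define $W^{(N)}$ increases their length by a constant. By
Proposition \ref{start} we obtain
\begin{equation}\label{key}
m\big([W^{(N)}]_{c2^{-N}}\big)\le\e^{C16^N}\varepsilon^{\theta^N},
\end{equation}
which contains the assertion. For later use we take $c$ so small that the
neighbourhood in \eqref{key} lies in $W$. This is possible by Definition
\ref{chain}, because $r_N\ge2^{-N}r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
(a) Since $|A_1-A_0|\le\lambda^{-1}$, hypothesis (I) makes $A_1-A_0$ definite.
Theorem \ref{ordered} with $W=W_{Q_2}$ and $\varepsilon=0$ shows that $Q_1$ meets
$W_{Q_2}^{(\infty)}$ in a null set. The latter set is open, and its slices are
connected and contain $x_0$. Hence $W_{Q_2}^{(\infty)}\subset W_{Q_1}^{(\infty)}$.
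The roles of $Q_1$ and $Q_2$ can be exchanged.

(b) Let $V_j$ be the sets of Definition \ref{layered} for $Q_2$, so that
$V_j^{(\infty)}=V_j$. We show by induction that $m(V_j)=0$. For $j=0$ use
\eqref{key} with $W=V_0$.

Suppose $m(V_{j-1})=0$. Let $A_*\in\{A_0,A_\flat\}$ be the conductivity which
equals $A_2$ a.e.\ in $V_j\setminus V_{j-1}$. Replace both $A_1$ and $A_2$ by
$A_*$ in $V_{j-1}$. Proposition \ref{replace}(i) gives $\tilde m(V_{j-1})=0$. Now
$\tilde A_2=A_*$ a.e.\ in the whole of $V_j$. There $\tilde A_1-\tilde A_2$ is
definite, because $\tilde A_1$ equals either $A_0$ or $A_\flat$ at each point.
Proposition \ref{propag}, with $W=V_j$ and $B=B_{r_0}(x_0)$, gives
$\tilde m(V_j)=0$. In particular $A_1=A_2$ a.e.\ in $V_j$. We can therefore apply
Proposition \ref{replace}(i) on $V_j$ to return to the original pair, and we get
$m(V_j)=0$.

Thus $A_1=A_2$ a.e.\ in $\Omega_T$.
\end{proof}

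\begin{proof}[Proof of Theorem \ref{stab}]
\textbf{Step 1.} Let $N=N_\varepsilon$ and $V=W_{Q_2}^{(N)}$. Choose the constant
in the definition of $N_\varepsilon$ so that $16^N\le16|\log\varepsilon|^{1/4}$
and $\theta^N\ge\theta|\log\varepsilon|^{-1/4}$, with $\theta$ as in \eqref{key}. Then
\begin{equation}\label{key2}
m([V]_{c2^{-N}})\le C\exp(-|\log\varepsilon|^{1/2}).
\end{equation}
Since $|K|\ge\mu$ a.e.\ in $Q_1\cap V$, and
$|Q_1\setminus Q_2|\le|Q_1\cap V|+\delta_{Q_2}(N)$, we obtain (a).

\textbf{Step 2.} Assume (II) and replace both conductivities by $A_\flat$ in $V$.
Proposition \ref{replace}(ii) and \eqref{key2} give
$\tilde m(V)\le C|\log\varepsilon|^{-1}$. Next replace both by $A_\flat$ also in
$\Omega_T\setminus(Q_2\cup V)$, a set of measure $\delta_{Q_2}(N)$. By
\eqref{meyers}, the resulting pair $\hat A_1,\hat A_2$ satisfies
$\hat m(V)\le C\omega(\varepsilon)^\theta$. Moreover, a.e.\ in $\Omega_T$,
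$$\hat A_2=A_\flat,\qquad\hat A_1-\hat A_2=(A_0-A_\flat)\chi_{Q_2\setminus Q_1}.$$
Choose $t_0>0$ and $N'$, depending on $\mathcal O$, such that
$\mathcal O\subset W^{(N')}$ for $W=\Omega\times(t_0,T-t_0)$. We may assume
$2^{-N}<t_0$, since otherwise $\omega(\varepsilon)$ is bounded below. Then
$B_{r_0}(x_0)\times(t_0,T-t_0)\subset V$. Proposition \ref{propag} for the pair
$\hat A_1,\hat A_2$ yields
$$\mu\,|(Q_2\setminus Q_1)\cap\mathcal O|\le\e^{C16^{N'}}\hat m(V)^{\theta^{N'}}.$$
Together with (a) this proves (b). The last assertion follows from
$N_\varepsilon\ge c\log|\log\varepsilon|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{haus}]
If $X\in Q_1$ has distance $d>0$ from $Q_2$, then
$\min\{d,1\}^E\le E|Q_1\setminus Q_2|$. Theorem \ref{stab}(a), used in both
orders, gives the first estimate. If $X=(x,t)$, there is $(y,t')\in Q_2$ within
distance $2d$ of $X$. Hence $\mathrm{dist}(x,Q_2(t))\le2d+E(2d)^{1/E}$, which
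gives the second.
\end{proof}

\section{Proof of the Auxiliary Results}

\subsection{Proof of Propositions \ref{start} and \ref{replace}}

\begin{proof}[Proof of Proposition \ref{start}]
Let $F,H$ have norm at most one and vanish outside $B'\times(0,T)$. Put $u=G_1F$
and $z=G_2^*H$, extended by zero outside $\D$. Away from $B'$ they are H\"older
continuous for $0\le t\le T$, with an exponent $a\le1/2$ and with bounded norms
\cite[Ch.~III, \S\S8,10]{LSU}. Fix $\zeta\in C_c^\infty(U\setminus\overline{B'})$
equal to one on $\partial\Omega\cap\D$. Then $\zeta u=u$ on
$\partial\Omega\times(0,T)$.

For small $\sigma>0$, mollify $\zeta u$ at scale $\sigma$ and cut it off within
distance $2\sigma$ of $t=0$ and $t=T$. We obtain $g\in C_c^\infty(U\times(0,T))$
with $|g|\le C$ and $\|g\|_{C^2}\le C\sigma^{-2}$. Since $u(\cdot,0)=0$, we have
$|g-u|\le C\sigma^a$ on $\partial\Omega\times(0,T-2\sigma)$. Let $u_g$ be the
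solution for $P_1$ in $\Omega_T$ with datum $g$. By the maximum principle,
$u-u_g$ is bounded, and it is $O(\sigma^a)$ for $t<T-2\sigma$. Hence
$\|u-u_g\|_{L^2(\Omega_T)}\le C\sigma^a$. Its lateral values vanish outside a
fixed compact subset of $U$, so Caccioppoli's inequality gives
$$\|\nabla(u-u_g)\|_{L^2((\Omega\setminus U)\times(0,T))}\le C\sigma^a .$$
In the same way we approximate $z$ by the solution $z_\phi$ for $P_2^*$ in
$\Omega_T$ with a lateral datum $\phi$ and zero final value.

The difference of the solutions for $P_1$ and $P_2$ with datum $g$ has zero
boundary values, and $P_2$ maps it to $\dv(K\nabla u_g)$. Testing this equation
with $z_\phi-\phi$ gives the usual identity
$$\langle(\Lambda_{A_1}-\Lambda_{A_2})g,\phi\rangle=\int_{\Omega_T}K\nabla u_g\cdot\nabla z_\phi .$$
As $K$ vanishes outside $(\Omega\setminus U)\times(0,T)$, comparison with
\eqref{ident} yields $|\langle RF,H\rangle|\le C(\sigma^{-4}\varepsilon+\sigma^a)$.
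It remains to minimize in $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{replace}]
(i) Here $S=\tilde A_1-A_1=\tilde A_2-A_2$ vanishes outside $V$. By density of
$C_c^\infty(V)$, we have $G_1(F+\dv f)=G_2(F+\dv f)$ in $V$ whenever the function
$F$ and the vector field $f$ are in $L^2$ and vanish outside $V$. For such an $F$ let
$$u=\tilde G_1F=G_1(F+\dv(S\nabla u)),\qquad u'=G_2(F+\dv(S\nabla u)).$$
Then $u'=u$ in $V$. Hence $S\nabla u'=S\nabla u$, which means that $u'=\tilde G_2F$.

(ii) Put $Z=[V]_\rho$. Let $A_3=A_2$ and $\tilde A_3=\tilde A_2$ in $Z$, and let
$A_3=\tilde A_3=A_1$ elsewhere. By \eqref{meyers}, the operators $G_3-G_1$ and
$\tilde G_3-\tilde G_1$ have norm at most $Cm(Z)^\theta$. Take a smooth $\zeta$
equal to zero near $\overline V$ and to one near the complement of $Z$, whose
derivatives of order $j\le2$ are bounded by $C\rho^{-j}$.

Let $F,H$ have norm at most one and vanish outside $V$. Put $u=\tilde G_3F$ and
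$z=\tilde G_2^*H$. Then
$$F'=P_3(\zeta u)=(\partial_t\zeta-\dv(A_0\nabla\zeta))u-2A_0\nabla\zeta\cdot\nabla u$$
vanishes outside $Z$ and has norm at most $C\rho^{-2}$. The same is true of
$H'=P_2^*(\zeta z)$. Applying \eqref{ident} twice, we get
$$\langle(\tilde G_2-\tilde G_3)F,H\rangle
=\int_{\D_T\setminus Z}K\nabla(\zeta u)\cdot\nabla(\zeta z)
=\langle(G_2-G_3)F',H'\rangle .$$
The right-hand side is bounded by $C\rho^{-4}m(Z)^\theta$, and (ii) follows.
\end{proof}

\subsection{Exponential Solutions and a Monotonicity Inequality}

In this subsection constants depend only on $n,\lambda,\mu$. In particular they
do not depend on the parameter $\kappa\in(0,1/4)$ until it is fixed. Let $\bar A$
be a constant matrix in $\M$ and let $\xi\in\R^n$ satisfy $\bar A\xi\cdot\xi=1$.
For $\tau\ge\kappa^{-2}$ put $J=(-1/\tau,1/\tau)$ and
$$q(z)=\sqrt{1+|z|^2}-1,\qquad
\Psi_\pm(x,t)=-\xi\cdot x-\kappa\,q(x\mp2\tau t\bar A\xi).$$
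We consider coefficients such that
\begin{equation}\label{flat}
|A(x,t)-\bar A|\le\kappa^2,\qquad|A(x,t)-A(y,t)|\le\kappa^2|x-y| .
\end{equation}

\begin{lem}\label{expsol}
Let $A\in\M$ satisfy \eqref{flat} in $\R^n\times J$, with $\kappa$ small enough.
There are positive weak solutions of $P_Av_+=0$ and $P_A^*v_-=0$ in
$\R^n\times J$ such that
\begin{align}
|\log v_\pm\mp\tau^2t-\tau\Psi_\pm|&\le C\kappa^2\tau,\label{size}\\
|\nabla\log v_\pm+\tau\xi|&\le C\kappa\tau .\label{grad}
\end{align}
\end{lem}

\begin{proof}
By time reversal it suffices to construct $v_+$. Suppose first that $A$ is smooth,
with bounded derivatives of all orders. For $\Phi=\tau^2t+\tau\Psi_+$ we have
$$\partial_t\Phi=\tau^2(1+2\kappa\bar A\xi\cdot\nabla q),\qquad
\nabla\Phi=-\tau(\xi+\kappa\nabla q).$$
Since $\tau\le\kappa^2\tau^2$, it follows that
$$b:=\partial_t\Phi-A\nabla\Phi\cdot\nabla\Phi-\dv(A\nabla\Phi)=O(\kappa^2\tau^2).$$
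Put $v_+=\e^\Phi y$, where $y$ is the bounded solution of
$$P_Ay-2A\nabla\Phi\cdot\nabla y+by=0,\qquad y(\cdot,-1/\tau)=1 .$$
The coefficients are bounded with all their derivatives, and so is $y$. The
maximum principle gives $|\log y|\le C\kappa^2\tau$, which is \eqref{size}.

To prove \eqref{grad}, pass to the variables $(\tau x,\tau^2t)$. The time interval
now has length $2\tau$, and $|\partial_iA|\le\kappa^2/\tau$. The function
$\phi=\log v_+$ solves $P_A\phi=A\nabla\phi\cdot\nabla\phi$. Therefore
$p_i=\partial_i\phi+\xi_i$ solves
$$P_Ap_i-2A\nabla\phi\cdot\nabla p_i=\dv f_i+f_i\cdot\nabla\phi,\qquad
f_i=(\partial_iA)\nabla\phi .$$
The function $Y(t)=\max_i\|p_i(\cdot,t)\|_\infty$ is continuous, and initially it
is at most $\kappa$. As long as $Y\le1$, the drift is bounded by $C$, and $f_i$
and $f_i\cdot\nabla\phi$ are bounded by $C\kappa^2/\tau$.

On a time interval of length at most one, split $p_i$ into a solution of the
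homogeneous equation and a solution with zero initial value. The first obeys the
maximum principle. The second is bounded by $C\kappa^2/\tau$. This follows from
the energy estimates with weights $\e^{-|x-x'|}$, $x'\in\R^n$, and from local
boundedness \cite[Ch.~III, \S8]{LSU}. Thus $Y$ increases by at most
$C\kappa^2/\tau$ on each such interval. For small $\kappa$ we conclude by
continuity that $Y\le\kappa+C\kappa^2\le2\kappa$ throughout. This is \eqref{grad}.

In general, extend $A$ by $\bar A$ for $t\notin J$ and mollify it. This preserves
\eqref{flat}. The corresponding solutions are locally equi-H\"older, so a
subsequence converges locally uniformly, with weakly convergent gradients. The
limit is a weak solution satisfying the same bounds.
\end{proof}

In the next statement $\D$ is any bounded open set containing $B_2$, and $G_j$,
$R$, $m$ refer to $\D\times J$. By causality, $m(Z)$ does not change if the
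equations are solved on a larger time interval.

\begin{prop}\label{local}
There are $\kappa\in(0,1/4)$ and $C,c>0$, depending only on $n,\lambda,\mu$, with
the following property. Let $\tau\ge C$ and $A_1,A_2\in\M$. Assume that, in
$B_2\times J$, $K$ is definite and $A_2$ satisfies \eqref{flat}. Then, with
$Z=\{x\in B_2:\xi\cdot x<-\kappa^2\}\times J$,
$$\int_{\Cy_{\kappa^2,\kappa^2/\tau}(0)}|K|\le\e^{C\tau}m(Z)+\e^{-c\tau}.$$
\end{prop}

\begin{proof}
Apply Lemma \ref{expsol} to $A(x,t)=A_2(\pi(x),t)$, where $\pi$ is the nearest
point projection onto $\overline{B_{3/2}}$. Let $\zeta(x,t)=\zeta_0(x,\tau t)$,
where $\zeta_0\in C_c^\infty(B_{3/2}\times(-1,1))$ satisfies $0\le\zeta_0\le1$ and
equals one on $B_1\times(-\frac12,\frac12)$. Set
$$a_\pm=\zeta v_\pm,\qquad F_+=P_2a_+,\qquad F_-=P_2^*a_-,\qquad
\mathcal T=\langle RF_+,F_-\rangle .$$
Then $a_+=G_2F_+$ and $a_-=G_2^*F_-$. By \eqref{grad},
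$|F_\pm|\le C\tau v_\pm\chi_S$, where
$$S=\{(x,t)\in B_2\times J:\ |x|\ge1\text{ or }|\tau t|\ge1/2\}.$$

\textbf{Step 1.} We prove, for small $\kappa$, the monotonicity inequality
\begin{equation}\label{mono}
\int|K|\zeta^2v_+v_-\le C|\mathcal T|+C\int_S|K|v_+v_- .
\end{equation}
Let $\ell=\log(v_-/v_+)$ and $p_\pm=\nabla\log v_\pm$. The equations for $v_\pm$
give, in the sense of distributions,
$$\partial_t\ell+2\tau^2=-\sum_\pm\Big(\dv(Ap_\pm+\tau\bar A\xi)+Ap_\pm\cdot p_\pm-\tau^2\Big).$$
By \eqref{flat} and \eqref{grad}, the fields $\nabla\ell$ and
$Ap_\pm+\tau\bar A\xi$ are $O(\kappa\tau)$, and
$Ap_\pm\cdot p_\pm-\tau^2=O(\kappa\tau^2)$. Let $\psi$ be the mollification of
$\ell$ in $x$ at scale $1/\tau$. Then $\psi$ is Lipschitz in $\R^n\times J$, and
\begin{equation}\label{psi}
|\psi-\ell|\le C\kappa,\qquad|\nabla\psi|\le C\kappa\tau,\qquad
|\partial_t\psi+2\tau^2|\le C\kappa\tau^2 .
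\end{equation}
Since $a_-=\e^\ell a_+$, we also have
\begin{equation}\label{compare}
|\nabla a_--\e^\psi\nabla a_+|\le C\kappa\,\e^\psi(|\nabla a_+|+\tau a_+).
\end{equation}

The function $w=G_1F_+-a_+$ has zero initial and lateral values and solves
$P_1w=\dv(K\nabla a_+)$. Define
\begin{gather*}
I_1=\int\e^\psi K\nabla a_+\cdot\nabla a_+,\qquad
I_2=\int\e^\psi K\nabla a_+\cdot\nabla w,\\
\mathcal N=\int\e^\psi|K|\big(|\nabla a_+|^2+\tau^2a_+^2\big),\\
\mathcal E=\int\e^\psi\big(A_1\nabla w\cdot\nabla w+\tau^2w^2\big)
+\frac12\int_\D(\e^\psi w^2)(x,1/\tau)\,dx .
\end{gather*}
Testing the equation for $w$ with $\e^\psi w$ gives
$$\mathcal E+I_2=\int\e^\psi\Big(\tfrac12(\partial_t\psi+2\tau^2)w^2
-w\,(A_1\nabla w+K\nabla a_+)\cdot\nabla\psi\Big).$$
By \eqref{psi} the right-hand side is bounded in absolute value by
$C\kappa(\mathcal E+\sqrt{\mathcal N\mathcal E})$. Since
$|I_2|\le C\sqrt{\mathcal N\mathcal E}$, we get $\mathcal E\le C\mathcal N$ for
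small $\kappa$. By \eqref{ident}, $\mathcal T=\int K\nabla(a_++w)\cdot\nabla a_-$.
Using \eqref{compare}, we arrive at
$$|\mathcal E+I_2|+|\mathcal T-I_1-I_2|\le C\kappa\mathcal N .$$

If $K\le0$ in $B_2\times J$, this gives $\mathcal T\le-|I_1|+C\kappa\mathcal N$.
If $K\ge0$ there, we use $K\le(1-\lambda^2)A_1$. The Cauchy--Schwarz inequality
for the form $K$ gives $2|I_2|\le(1-\lambda^2)I_1+\mathcal E$, and hence
$$\mathcal T\ge I_1+2I_2+\mathcal E-C\kappa\mathcal N\ge\lambda^2I_1-C\kappa\mathcal N .$$
In both cases $|I_1|\le C|\mathcal T|+C\kappa\mathcal N$.

By \eqref{grad}, $\tau a_+\le C\zeta|\nabla v_+|\le C|\nabla a_+|+Cv_+\chi_S$.
Since $K$ is definite and $\e^\psi v_+^2$ is comparable to $v_+v_-$, we obtain
$$\mathcal N\le C|I_1|+C\int_S|K|v_+v_-
\le C|\mathcal T|+C\kappa\mathcal N+C\int_S|K|v_+v_- .$$
For small $\kappa$ the term $C\kappa\mathcal N$ is absorbed, and \eqref{mono} follows.

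\textbf{Step 2.} Put $V_\pm=\e^{\mp\tau^2t}v_\pm$, so that $v_+v_-=V_+V_-$. We
claim that, for some $c_0>0$ and all small $\kappa$,
\begin{equation}\label{bounds}
\begin{aligned}
&v_\pm,V_\pm\le\e^{C\tau}\ \text{ in }B_2\times J,&\quad
&V_\pm\le\e^{C\kappa^2\tau}\ \text{ in }(B_2\times J)\setminus Z,\\
&V_\pm\ge\e^{-C\kappa^2\tau}\ \text{ in }\Cy_{\kappa^2,\kappa^2/\tau}(0),&
&V_\pm\le\e^{-c_0\kappa\tau}\ \text{ in }S\setminus Z .
\end{aligned}
\end{equation}
The first three bounds are immediate from \eqref{size}. For the last one let
$z=x\mp2\tau t\bar A\xi$. Since $\xi\cdot z=\xi\cdot x\mp2\tau t$, we have
$|x|+|\tau t|\le C(|z|+|\xi\cdot x|)$. Thus $|z|+|\xi\cdot x|\ge2c_1$ on $S$, for a
constant $c_1>0$. On $S\setminus Z$ we also have $\xi\cdot x\ge-\kappa^2>-c_1$. So
either $\xi\cdot x\ge c_1$ and $\Psi_\pm\le-c_1$, or $|z|\ge c_1$ and
$\Psi_\pm\le\kappa^2-\kappa q(c_1)$. In both cases \eqref{size} gives the claim.

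\textbf{Step 3.} Write $m=m(Z)$ and $F_\pm=F'_\pm+F''_\pm$, with
$F'_\pm=\chi_ZF_\pm$. Then
$$\mathcal T=\langle RF_+',F_-'\rangle+\langle RF_+'',F_-\rangle
+\langle RF_+,F_-''\rangle-\langle RF_+'',F_-''\rangle .$$
The first term is bounded by $\e^{C\tau}m$. By \eqref{ident}, the other three
brackets equal
$$\int K\nabla G_1F_+''\cdot\nabla a_-,\qquad
\int K\nabla a_+\cdot\nabla G_1^*F_-'',\qquad
\int K\nabla G_1F_+''\cdot\nabla G_2^*F_-''.$$
Testing $P_ju=F$ with $\e^{-2\tau^2t}u$ gives
$\|\e^{-\tau^2t}\nabla G_jF\|\le C\tau^{-1}\|\e^{-\tau^2t}F\|$. The same holds for
$G_j^*$ with the opposite weight. Hence \eqref{bounds} yields
\begin{gather*}
\|\e^{-\tau^2t}\nabla G_jF_+''\|+\|\e^{\tau^2t}\nabla G_j^*F_-''\|\le C\e^{-c_0\kappa\tau},\\
\|\e^{\mp\tau^2t}K\nabla a_\pm\|\le C\tau\e^{C\kappa^2\tau}+\e^{C\tau}m^{1/2}.
\end{gather*}
Also $\int_S|K|v_+v_-\le\e^{C\tau}m+C\e^{-2c_0\kappa\tau}$. Insert these estimates
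in \eqref{mono}, apply Young's inequality to the terms with $m^{1/2}$, and use the
lower bound in \eqref{bounds}. The result is
$$\int_{\Cy_{\kappa^2,\kappa^2/\tau}(0)}|K|\le\e^{C\tau}m+C\tau\,\e^{(C\kappa^2-c_0\kappa)\tau}.$$
Now fix $\kappa$ so small that also $C\kappa\le c_0/2$, and take $\tau$ large.
\end{proof}

\subsection{Proof of Proposition \ref{propag}}

We use two elementary facts. First, suppose $0\le b\le d$ and
$a\le\e^{Cs}b+\e^{-cs}d$ for all $s\ge s_1\ge0$. Then
\begin{equation}\label{opt}
a\le2\e^{Cs_1}b^{\theta}d^{1-\theta},\qquad\theta=c/(C+c).
\end{equation}
To see this take $s=s_1+(C+c)^{-1}\log(d/b)$, or let $s\to\infty$ if $b=0$.

Second, suppose that each point of a measurable set $Z\subset\D_T$ is the centre
of a space--time ball of radius $c\sigma$, $\sigma\le1$, on which $\int|f|\le a$.
Then $\int_Z|f|\le C\sigma^{-n-1}a$, as one sees by choosing a maximal separated
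subset of $Z$. We call this the \emph{covering bound}.

We also need a three-cylinder inequality whose exponent does not deteriorate on
short time intervals. Inequalities of this kind are well known. We include the
proof to show the dependence on $\sigma$.

\begin{lem}\label{three}
Let $0<\beta\le1/16$, $0<\sigma\le1$, $\sigma\le r\le\operatorname{diam}\D$ and
$A\in\M_L$. If $P_Au=0$ or $P_A^*u=0$ in $\Cy_{(1+3\beta)r,\sigma/4}$, then, all
cylinders being concentric,
$$\|u\|_{L^2(\Cy_{(1+2\beta)r,\sigma/16})}\le\e^{C/\sigma^2}
\|u\|_{L^2(\Cy_{r,\sigma/4})}^{\theta}\,\|u\|_{L^2(\Cy_{(1+3\beta)r,\sigma/4})}^{1-\theta},$$
where $C$ and $\theta$ depend also on $\beta$.
\end{lem}

\begin{proof}
It suffices to treat $P_A$. Rescale parabolically so that $r=1$. The Lipschitz
constant of $A$ stays bounded, and $u\in H^{2,1}_{\rm loc}$. We use the standard
Carleman estimate \cite[Section 3]{Ya}: for $\nu$ large and fixed, and
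$\varphi=\exp(\nu(4-|x|-t^2))$,
$$s^3\int\e^{2s\varphi}v^2\le C\int\e^{2s\varphi}|P_Av|^2\qquad(s\ge C)$$
for all $v\in H^{2,1}$ compactly supported in $\{1/4<|x|<2\}\times(-1,1)$. The
constants depend only on the ellipticity and on the $C^1$ norm of $A$, so by
mollification the estimate holds for Lipschitz $A$.

Let $h=c\sigma$, with $c$ so small that any interval of half-length $h$ centred in
the smaller time interval lies in the larger one. Translate such an interval to
$(-h,h)$ and take
$$v=\zeta_1(x)\,\zeta_2(t/h)\,\e^{-sbt^2/h^2}u,\qquad b=16\max\varphi .$$
Here $\zeta_1=1$ for $\frac12\le|x|\le1+\frac73\beta$, with support in
$\frac13<|x|<1+\frac83\beta$. The function $\zeta_2$ equals one on
$[-\frac14,\frac14]$, with support in $(-\frac12,\frac12)$. Differentiating the
Gaussian factor produces a term bounded by $Csh^{-1}|v|$, which is absorbed if
$s\ge Ch^{-2}$.

Put $\varphi_1=\exp(\nu(3-\frac73\beta))$. The effective weight
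$\varphi-bt^2/h^2$ is at most $\varphi_1$ if $|t|\ge h/4$ or
$|x|\ge1+\frac73\beta$. It is at least $\varphi_1+c$ if $|x|\le1+2\beta$ and
$|t|\le c'h$, with $c'$ small. Estimating $\nabla u$ by Caccioppoli's inequality,
we get for $s\ge Ch^{-2}$
$$\|u\|_{L^2(\Cy_{1+2\beta,c'h})}\le\frac Ch\Big(\e^{Cs}\|u\|_{L^2(\Cy_{1,h})}
+\e^{-cs}\|u\|_{L^2(\Cy_{1+3\beta,h})}\Big).$$
At most $C\sigma^{-2}$ intervals of half-length $c'h$ cover the smaller time
interval. Sum over them and use \eqref{opt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propag}]
Let $Z\subset\D_T$ be open and $0<\sigma\le1$. Call a pair $(X,r)$
\emph{admissible} if
$$r\ge\sigma,\qquad\Cy_{r,\sigma}(X)\subset Z,\qquad\Cy_{5r/4,\sigma}(X)\subset W .$$

\textbf{Step 1.} There is a constant $\beta\in(0,1/16]$ such that, for every
admissible pair,
\begin{equation}\label{stepK}
\int_{\Cy_{(1+4\beta)r,\sigma/2}(X)}|K|\le\e^{C/\sigma}m(Z)^\theta .
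\end{equation}
Let $X=(\bar x,\bar t)$, $y\in\partial B_r(\bar x)$ and $|t_1-\bar t|<\sigma/2$.
Let $\kappa$ be given by Proposition \ref{local}, and put $l=l_0r$ with a small
constant $l_0\le1/8$. Pass to the variables $((x-y)/l,(t-t_1)/l^2)$. Let $\bar A$
be the value at $(y,t_1)$ of the Lipschitz representative of $A_2$. Let $\xi$ be
the positive multiple of $y-\bar x$ with $\bar A\xi\cdot\xi=1$.

For $\tau\ge C/\sigma$, the set $B_2\times J$ lies in the image of
$\Cy_{5r/4,\sigma}(X)$. If $l_0$ is small, the rescaled $A_2$ satisfies
\eqref{flat} there. If also $2l_0|\xi|\le\kappa^2$, the set
$\{x\in B_2:\xi\cdot x<-\kappa^2\}$ lies in the image of $B_r(\bar x)$. Thus
Proposition \ref{local} applies. Rescaling multiplies the two parts of $m$ by
$l^{-2}$ and $l^{-n-2}$, and $1/l\le C\tau$. In the original variables we obtain
$$\int_{\Cy_{\kappa^2l,\kappa^2l^2/\tau}(y,t_1)}|K|\le\e^{C\tau}m(Z)+C\e^{-c\tau}.$$
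Let $\beta=\kappa^2l_0/8$. At most $C\tau^3$ of these cylinders cover
$\Cy_{(1+4\beta)r,\sigma/2}(X)\setminus\Cy_{r,\sigma}(X)$. Hence the left-hand side
of \eqref{stepK} is at most $\e^{C\tau}m(Z)+C\e^{-c\tau}$ for all
$\tau\ge C/\sigma$. Since $m(Z)\le C$, \eqref{opt} gives \eqref{stepK}.

\textbf{Step 2.} With unions taken over all admissible pairs, set
$$Z'=Z\cup\bigcup\Cy_{(1+\beta)r,\sigma/32}(X),\qquad
Z''=\bigcup\Cy_{(1+3\beta)r,\sigma/4}(X).$$
We claim that
\begin{equation}\label{onestep}
m(Z')\le\e^{C/\sigma^2}m(Z)^\theta .
\end{equation}
By \eqref{stepK} and the covering bound, $\int_{Z''}|K|\le\e^{C/\sigma}m(Z)^\theta$.
This controls $\int_{Z'}|K|$. Let $A_3=A_2$ in $Z''$ and $A_3=A_1$ elsewhere, and
put $R'=G_2-G_3$. By \eqref{meyers},
\begin{equation}\label{RR}
\|R-R'\|_{L^2\to L^2}\le\e^{C/\sigma}m(Z)^\theta .
\end{equation}
For every $F$ with $\|F\|\le1$, the function $R'F$ has bounded norm and solves
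$P_2u=0$ in $Z''$. Lemma \ref{three} and the covering bound give
$$\|\chi_{Z'}R'F\|\le\e^{C/\sigma^2}\|\chi_ZR'F\|^\theta .$$
The same inequality holds for the adjoint of $R'$. Applying the two in
succession, we get for the operator norms
$$\|\chi_{Z'}R'\chi_{Z'}\|\le\e^{C/\sigma^2}\|\chi_ZR'\chi_{Z'}\|^\theta
\le\e^{2C/\sigma^2}\|\chi_ZR'\chi_Z\|^{\theta^2}.$$
Together with \eqref{RR} this proves \eqref{onestep}.

\textbf{Step 3.} Fix an integer $j_0$ with $(1+\beta)^{j_0}\ge3$. Let
$\sigma=c4^{-N}$, with $c$ so small that $j_0(N+1)\sigma\le2^{-N-1}$ and that all
radii in a chain of length $N$ are at least $\sigma$. Define
$Z_0=W\cap(B\times\R)$ and $Z_{j+1}=Z_j'$. Iterating \eqref{onestep}, we get
\begin{equation}\label{iter}
m(Z_j)\le\exp\Big(\frac{C}{(1-\theta)\sigma^2}\Big)\,m(Z_0)^{\theta^j}.
\end{equation}

Let $(x,t)\in W^{(N)}$ and take a corresponding chain. Then $Z_0$ contains
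$B\times(t-2^{-N},t+2^{-N})$. Suppose that $\Cy_{r,h}(x_i,t)\subset Z_j$, with
$r_i\le r\le3r_i$ and $\sigma<h\le2^{-N}$. All pairs $((x_i,t'),r)$ with
$|t'-t|<h-\sigma$ are then admissible for $Z_j$, so that
$\Cy_{(1+\beta)r,h-\sigma}(x_i,t)\subset Z_{j+1}$. In $j_0$ steps we thus pass from
$B_{r_i}(x_i)$ to $B_{3r_i}(x_i)$, which contains the next ball of the chain.
Consequently
$$\Cy_{3r_N,2^{-N-1}}(x_N,t)\subset Z_{j_0(N+1)} .$$
This cylinder contains the ball of radius $c2^{-N}$ about $(x,t)$. The proposition
follows from \eqref{iter} with $j=j_0(N+1)\le2j_0N$, because $m(Z_0)\le C$.
\end{proof}

\end{document}
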